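\documentclass[12pt]{amsart}
\usepackage{amssymb,algorithmic}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fz}{{\mathfrak z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\VAss}{VAss}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NPD}{NPD}
\DeclareMathOperator{\Stop}{Stop}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
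\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Equisingularity and primary decomposition]{Equisingularity and the cost of
ideal membership and primary decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset R=\bC[x_1,\dots,x_n]$ be generated in degree at most $\delta$.
Let $\rho$ be the largest regularity of a tangent cone of $\Spec(R/I)$, and let
$D$ be the total degree of an equisingular stratification. We prove that the
degrees needed for ideal membership and for syzygies are
$(\rho+\delta+D)^{O(n^4)}$. Thus doubly exponential degrees, as in the examples of
Mayr and Meyer, always have a cause in the affine scheme itself. They cannot come
from the choice of generators or from the hyperplane at infinity alone.

As an application, we complete {\em numerical primary decomposition} with a
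stopping criterion and a rank test for false components. The resulting algorithm
finds all associated components in time $(\rho+\delta+D)^{n^{O(1)}}$ without knowing
$\rho$ or $D$.
\end{abstract}

\maketitle

\section{Introduction}

We fix the ring $R=\bC[x_1,\dots,x_n]$ and a nonzero ideal $I=(f_1,\dots,f_N)$ with
$\deg f_j\le\delta$, where $\delta\ge1$. We write $X=\Spec(R/I)$. The
{\em components} of $I$, isolated or embedded, are the varieties of the
associated primes of $R/I$. They form the set $\VAss(I)$.

By Hermann's theorem \cite{Hermann}, every $g\in I$ can be written as
$g=\sum a_jf_j$ with $\deg a_j-\deg g$ at most doubly exponential in $n$. Mayr and
Meyer \cite{MM} showed that such growth occurs. Singly exponential bounds are known
for the unit ideal \cite{Brownawell,Kollar}, for complete intersections and
zero-dimensional ideals \cite{BY,DFGS}, and in fixed dimension \cite{MR}. Bayer and
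Mumford \cite{BM} traced large degrees to primary components of high multiplicity
of the homogenized system. These components may lie at infinity, where they say
nothing about $X$.

{\em Numerical primary decomposition} (NPD), proposed by Leykin \cite{Leykin},
looks only at $X$. It finds components from the derivatives of the $f_j$ at points
of $\bC^n$, arranged in {\em deflation matrices} of increasing order. Two
subroutines were left open there: an efficient criterion for stopping, and an
efficient test that discards {\em false components}. Krone and Leykin \cite{KL}
gave a terminating algorithm for the second. It passes through the homogenized
system, and for stopping they quote a doubly exponential bound. Efficient
computation of embedded components is described as wide open in \cite{CHL}.

\medskip

We control all of these problems by two invariants of the affine scheme, defined in
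Section~2. The {\em local regularity} $\rho$ measures the worst single point of $X$.
The {\em stratification degree} $D$ measures the loci along which the singularities
of $X$ are constant. Put
$$\kappa=\rho+\delta+D+2 .$$
The main result, Theorem~\ref{thm:main}, states that every $g\in I$ has a
representation
$$g=\sum a_jf_j,\qquad \deg(a_jf_j)\le\deg g+\kappa^{Cn^4},$$
with an absolute constant $C$. Theorem~\ref{thm:syz} gives the same kind of bound for
the syzygies of the $f_j$. There is no hypothesis on dimension, depth or embedded
components. The regularity of the projective closure of $X$ may be doubly
exponential while $\kappa$ is singly exponential (Example~\ref{ex:sep}).

The syzygy bound makes a stopping criterion effective. Algorithm~\ref{alg:NPD}
returns exactly $\VAss(I)$ in time $\kappa^{n^{O(1)}}$, and $D$ can be dropped from
this estimate when a bound for $\rho$ is supplied (Theorem~\ref{thm:cost}). Other
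classes of ideals with fast tests of radicality or primality are treated in
\cite{HT,GOS}.

\medskip

The proof constructs annihilators of the functors $\Tor_w(M,-)$, where $M$ is the
homogenized quotient ring, one codimension $w$ at a time. Elimination arguments
square the degrees at each such step. Here each step multiplies the exponents by a
factor that does not depend on the earlier steps. The reason is
Lemma~\ref{lem:linear}: the $j$-th infinitesimal neighborhood of a stratum is
dominated by one that has a filtration of length $O(j)$, all of whose factors are
free up to one and the same polynomial. Propagating cohomological annihilators is
the method of Koll\'ar's Nullstellensatz \cite{Kollar}. Our Lemma~\ref{lem:ann} is in
the spirit of the Koszul annihilating sequences of \cite{AHS}.

\medskip

Section~2 recalls deflation and defines the two invariants. Section~3 proves the
degree bounds. Section~4 reads the components off the dual spaces. Section~5 gives
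the stopping criterion, the algorithm and examples, and Section~6 lists what remains
open.

\section{Deflation and tangent cones}

For $p\in\bC^n$ let $z=x-p$, $\fm=\fm_p=(z_1,\dots,z_n)$ and $\bC_p=R/\fm$. The degree
of a closed set is the sum of the degrees of its irreducible components. We use
B\'ezout's inequality freely, and also the fact that a closed set of degree $e$ is
the zero set of polynomials of degree at most $e$ \cite{Heintz}.

\begin{definition}
The {\em dual space} $D_p^{(d)}[I]$ is the dual of $R/(I+\fm^{d+1})$. It is the
kernel of the {\em deflation matrix} $A^{(d)}(p)$, whose rows are the coefficient
vectors of the polynomials $z^\alpha f_j(p+z)$, $|\alpha|\le d$, truncated above
degree $d$. The {\em deflated variety} is
$$X^{(d)}=\{(p,\lambda): p\in X,\ \lambda\in D_p^{(d)}[I]\}.$$
\end{definition}

Up to a linear change of coordinates, this is the variety of \cite{Leykin}. The
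matrix has $\binom{n+d}{n}$ columns, and its entries have degree at most $\delta$ in
$p$.

\begin{definition}
Let $J_p\subset\bC[z]$ be the ideal of lowest degree forms of $I$ at $p$, and let
$G_p=\bC[z]/J_p$ be the ring of the tangent cone. The {\em local regularity} of $I$ is
$$\rho=\max_{p\in X}\ \reg G_p ,$$
where $\reg$ is Castelnuovo--Mumford regularity over $\bC[z]$. If $X$ is empty we put
$\rho=0$.
\end{definition}

We need two classical facts. Let $W\subset X$ be smooth, irreducible and locally
closed, with prime ideal $P$. Recall that $X$ is {\em normally flat} along $W$ if all
graded pieces of $\gr_P(R/I)$ are locally free on $W$. By generic freeness, this
holds after shrinking $W$.

\begin{proposition}[Bennett \cite{Bennett}; Hironaka {\cite[Ch.~II]{Hironaka}}]
\label{prop:nf}
$X$ is normally flat along $W$ if and only if the Hilbert function of $G_p$ is constant
for $p\in W$. In that case
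$$G_p\simeq\big(\gr_P(R/I)\otimes\bC_p\big)[t_1,\dots,t_k],$$
where $t_1,\dots,t_k$ are any linear forms in $z$ that restrict to local coordinates
on $W$ at $p$.
\end{proposition}

A graded free resolution of $\gr_P(R/I)$ over the function field of $W$ spreads out to
a dense open subset. So $\rho$ is finite, by Noetherian induction.

\begin{definition}\label{def:strat}
A finite partition of $\bC^n$ into smooth irreducible locally closed strata is
{\em equisingular} if the following are constant as $p$ runs over any one stratum:
\begin{enumerate}
\item the Hilbert function of $G_p$, which is zero for $p\notin X$;
\item for each stratum $Y$, the multiplicity of $\overline Y$ at $p$, which is zero for
$p\notin\overline Y$.
\end{enumerate}
The {\em stratification degree} $D$ is the least value of $\sum_Y\deg\overline Y$ over
all such partitions.
\end{definition}

Such partitions exist, by Proposition~\ref{prop:nf} and descending induction on
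dimension. Condition (2) implies that the closure of a stratum is a union of strata.

\begin{example}\label{ex:isolated}
Suppose that the scheme $X$ is smooth outside a finite set $\Sigma$ of singular points,
which may include embedded points. Take as strata $\bC^n\setminus X$, the components of
$X\setminus\Sigma$, and the points of $\Sigma$. Each point of $\Sigma$ is isolated in a
rank locus of the Jacobian matrix on $X$. Hence $D\le1+\delta^n+n(n\delta)^n$.
\end{example}

If $J_p$ is generated in degrees at most $k$, then successive approximation and the
Artin--Rees lemma give
\begin{equation}\label{eq:AR}
I\cap\fm^{e+1}=\fm\,(I\cap\fm^e)\qquad\text{for } e\ge k .
\end{equation}
This applies to $k=\rho+1$ at every $p$. The next lemma is a form of the spectral sequence
of a filtered Koszul complex \cite[Ch.~IV]{Serre}.

\begin{lemma}\label{lem:koszul}
Let $L$ be a finitely generated $R$-module with a decreasing filtration $(L_j)$ such
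that $L_j=L$ for $j\le0$ and $\fm L_j\subset L_{j+1}$, with equality for large $j$. Let
$F^e$ be the subcomplex of the Koszul complex $K(z;L)$ with terms
$F^e_i=\bigwedge^i\bC^n\otimes L_{e-i}$. Then $H_i(F^e)=0$ for $e>i+\reg\gr L$.
\end{lemma}

\begin{proof}
For $e'\ge e$ we have $H_i(F^{e'}/F^{e'+1})=\Tor_i^{\bC[z]}(\gr L,\bC)_{e'}=0$. So every
$i$-cycle of $F^e$ is homologous in $F^e$ to a cycle in $F^{e'}$, with $e'$ as large as
we like. By Artin--Rees, such a cycle is an $\fm$-linear combination of cycles of $F^e$.
Finally, if $\xi$ is a cycle of $F^e$ and $\varepsilon_j$ is the $j$-th basis vector of
$\bC^n$, then $z_j\xi=\partial(\varepsilon_j\wedge\xi)$ is a boundary in $F^e$.
\end{proof}

\section{Degree bounds}

In this section $S=\bC[x_0,\dots,x_n]$ and $h=x_0$. The ideal $\tilde I\subset S$ is
generated by the homogenizations $\tilde f_j$, and $M=S/\tilde I$. The set
$U=\{h\ne0\}\subset\bC^{n+1}$ is $\bC^n\times\bC^*$, and on it $M$ is the pullback of
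$R/I$. We pull back an equisingular stratification of degree $D$ to $U$. This
preserves codimensions, degrees, the regularity of tangent cones, and both conditions
of Definition~\ref{def:strat}.

Let $\fz_w\subset S$ be the ideal of the union of the strata of codimension at least
$w$. This union is closed in $U$. We have $\fz_0=0$ and $\fz_{n+1}=S$.

\subsection{Annihilators}

\begin{definition}
Let $\fa_i\subset S$ be the ideal of elements that kill $\Tor_i^S(M,L)$ for every
$S$-module $L$.
\end{definition}

Dimension shifting in $L$ gives $\tilde I=\fa_0\subset\fa_1\subset\fa_2\subset\cdots$.
We write $(\theta^j)$ for $(\theta_1^j,\dots,\theta_w^j)$.

\begin{lemma}\label{lem:ann}
Let $\theta_1,\dots,\theta_w$ be a homogeneous regular sequence, and let $a\in S$ satisfy
$a\theta_k\in\fa_k$ for $k=1,\dots,w$. Put $\nu=w2^w$. Then for every $L$ the kernel of
$$\Tor_{w+1}(M,L)\longrightarrow\Tor_{w+1}(M/(\theta^\nu)M,\,L)$$
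is killed by $a^{2w^3}$.
\end{lemma}

\begin{proof}
Write $T_i(L)=\Tor_i(M,L)$. Powers and permutations of the sequence $\theta$ are again
regular.

\smallskip
{\em Step 1. If $\theta_1,\dots,\theta_{k-1}$ is regular on $L$, then $a^k\theta_k$ kills
$T_i(L)$ for $i\ge1$.}
Let $L_j=L/(\theta_1,\dots,\theta_j)L$. For $j<k$, the image of the connecting map
$T_{i+j}(L_j)\to T_{i+j-1}(L_{j-1})$ is the kernel of $\theta_j$. It contains all multiples
of $a$, because $a\theta_j\in\fa_{i+j-1}$. So $a^{k-1}T_i(L)$ lies in the image of
$T_{i+k-1}(L_{k-1})$, and this module is killed by $a\theta_k$.

\smallskip
{\em Step 2. For $i\ge1$, the map $T_i(S/(\theta^2))\to T_i(S/(\theta))$ is killed by
$a^{w^2}$.}
Let $N_k=S/(\theta_k^2,\dots,\theta_w^2)$ and $N_{w+1}=S$. Consider the map of short exact
sequences
$$
\begin{array}{ccccccccc}
0&\to&N_{k+1}&\xrightarrow{\theta_k^2}&N_{k+1}&\to&N_k&\to&0\\
 &&\downarrow{\scriptstyle\theta_k}&&\|&&\downarrow\\
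0&\to&N_{k+1}&\xrightarrow{\theta_k}&N_{k+1}&\to&N_{k+1}/\theta_kN_{k+1}&\to&0 .
\end{array}
$$
Let $\xi\in T_i(N_k)$. The image of $a^k\xi$ in $T_i(N_{k+1}/\theta_kN_{k+1})$ has boundary
$\partial(a^k\theta_k\xi)$, which is zero by Step~1. So this image comes from
$T_i(N_{k+1})$. Therefore, inside $T_i(S/(\theta))$, the image of $a^kT_i(N_k)$ lies in the
image of $T_i(N_{k+1})$. Now use $T_i(S)=0$ and $1+\dots+w\le w^2$.

\smallskip
{\em Step 3.} Put $C_j=M\otimes^{\mathbf L}S/(\theta^{w2^j})$ for $0\le j\le w$. These
complexes have homology in degrees $0,\dots,w$. By Step~2, applied to powers of $\theta$,
the natural map $C_{j+1}\to C_j$ multiplied by $a^{w^2}$ is zero on homology in positive
degrees. In the derived category, a map $\tau_{\ge i}C\to\tau_{\ge i}C'$ that is zero on
$H_i$ factors through $\tau_{\ge i+1}C'$. Applying this $w$ times, we see that $a^{w^3}$
kills the map $\tau_{\ge1}C_w\to C_0$. Hence $a^{w^3}$ times the natural map $M\to C_0$
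factors through $M\to H_0(C_w)=M/(\theta^\nu)M$.

\smallskip
{\em Step 4.} It remains to show that $a^{w^2}$ kills the kernel of
$T_{w+1}(L)\to H_{w+1}(C_0\otimes^{\mathbf L}L)$. We pass from $M$ to $C_0$ by tensoring with the
Koszul complexes of $\theta_w^w,\dots,\theta_1^w$, in this order. When $\theta_k^w$ is added,
the kernel on $H_{w+1}$ is $\theta_k^wH$, where
$$H=H_{w+1}\big(M\otimes^{\mathbf L}K(\theta_{k+1}^w,\dots,\theta_w^w;L)\big).$$
The module $H$ has a filtration with at most $w$ factors. Each factor is a subquotient of
a module $T_i(L')$ with $i\ge k+1$. So $(a\theta_k)^wH=0$, and $a^w$ kills $\theta_k^wH$.
There are $w$ such stages.
\end{proof}

\subsection{Neighborhoods of a stratum}

Throughout this subsection we fix a point $q\in U\cap V(\tilde I)$. Let $W$ be its stratum,
$w\ge1$ the codimension of $W$, and $P\subset S$ the ideal of $W$.

\begin{lemma}\label{lem:eq}
There are homogeneous regular sequences $\theta_1,\dots,\theta_w$ and $p_1,\dots,p_w$ of
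degrees at most $D$, and polynomials $a_0,b,e$ of degrees at most $D^w$ that do not vanish
at $q$, with the following properties. Here $\fp=(p_1,\dots,p_w)$.
\begin{enumerate}
\item $a_0\theta_k\in\fz_k$ for all $k$.
\item $B=S/\fp$ is reduced, and $eP\subset\fp\subset P$.
\item $(bp_k)^{D^w}\in(\theta)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose generic linear coordinates $t=(t_1,\dots,t_{n+1-w})$ and $v_1,\dots,v_w$ on
$\bC^{n+1}$. Let $Y$ be a stratum of codimension $j$ with $q\in\overline Y$. Then
$W\subset\overline Y$ and $j\le w$. By genericity:
\begin{itemize}
\item the map $\pi_Y=(t,v_{j+1},\dots,v_w)$ is finite on $\overline Y$, and its local degree
at $q$ is the multiplicity of $\overline Y$ at $q$;
\item for $1\le k\le j$, the only point of $\overline Y$ in the fiber of $(\pi_Y,v_k)$ through
$q$ is $q$.
\end{itemize}
The image of $\overline Y$ under $(\pi_Y,v_k)$ is a hypersurface. Let $\chi_{Y,k}$ be its
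reduced equation. It is monic in $v_k$ and has degree at most $\deg\overline Y$. Put
$$p_k=\chi_{W,k},\qquad
\theta_k=\prod_{q\in\overline Y,\ \codim Y\ge k}\chi_{Y,k}.$$
Both sequences are triangular and monic, hence regular. Let $a_0$ vanish on all strata
whose closures miss $q$, with $a_0(q)\ne0$. This gives (1).

The ring $B$ is free over $\bC[t]$ and has a separable generic fiber, so it is reduced.
Since $W$ is smooth, the two genericity conditions give
$\partial p_k/\partial v_k(q)\neq0$. So $V(\fp)=W$ near $q$. Let $e$ vanish on the other
components of $V(\fp)$, with $e(q)\ne0$. This gives (2).

We claim that $V(\theta)=W$ near $q$ as well. Let $x\in V(\theta)$ be close to $q$, and let
$\omega\in W$ be the point close to $q$ with $t(\omega)=t(x)$. We show that
$v_k(x)=v_k(\omega)$, by descending induction on $k$. Some $\chi_{Y,k}$ vanishes at $x$. So
some $y\in\overline Y$ has the same image as $x$ under $(\pi_Y,v_k)$. This $y$ is close to
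$q$, by finiteness and the second condition. The induction hypothesis gives
$\pi_Y(y)=\pi_Y(\omega)$.

Let $\mu$ be the multiplicity of $\overline Y$ along $W$. The local degrees of $\pi_Y$ at the
points of this fiber that are close to $q$ add up to $\mu$. The local degree at $\omega$
alone is at least $\mu$. Hence $y=\omega$, and the claim follows.

Let $b$ vanish on the components of $V(\theta)$ other than $\overline W$, with $b(q)\ne0$.
Then $bp_k$ vanishes on $V(\theta)$. The ideal $(\theta)$ is unmixed, and its components have
multiplicity at most $D^w$. This gives (3).
\end{proof}

Let $y_1,\dots,y_w$ be generic linear combinations of $p_1,\dots,p_w$. They present the fiber
$\Gamma=\gr_\fp(M)\otimes\bC_q$ as a quotient of a polynomial ring in $w$ variables. By
Proposition~\ref{prop:nf}, $\reg\Gamma\le\rho$. The reverse lexicographic initial ideal of
this presentation is strongly stable and generated in degrees at most
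$$r=\rho+1$$
\cite{BS}. Call a monomial {\em standard} if it is not in this initial ideal.

Write a monomial of degree $s\ge r$ as $y_{i_1}\cdots y_{i_s}$ with $i_1\le\dots\le i_s$. Its
{\em head} is the product of the first $r$ factors, and its {\em tail} is the product of the
others. Every monomial of a stable ideal begins with a minimal generator
\cite[Lemma~1.1]{EK}. So a monomial of degree at least $r$ is standard if and only if its head
is standard.

\begin{lemma}\label{lem:u}
There is $u\in S$ of degree $\kappa^{O(n^2)}$ with $u(q)\ne0$ such that, for $i\le r$,
\begin{equation}\label{eq:rel}
u\,\fp^i\ \subset\ \fb_i:=\tilde I+(\text{standard monomials of degree } i)+\fp^{i+1}.
\end{equation}
\end{lemma}

\begin{proof}
By Nakayama's lemma, $\fb_i=\tilde I+\fp^i$ locally at $q$. By normal flatness, $S/\fb_i$ has
locally at $q$ a filtration with free $B$-modules as factors. So $q$ lies outside the closed
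set $\Sigma$ where $S/\fb_i$ has projective dimension greater than $w$. This set has
codimension greater than $w$.

Choose new generic linear coordinates $t',v_1',\dots,v_w'$ and put $A=\bC[t']$. Then $B$ is
finite over $A$, and the fiber of $t'$ through $q$ misses $\Sigma$. At the points of this
fiber, $S/\fb_i$ is zero or Cohen--Macaulay of codimension $w$. Hence it is free over $A$ near
$t'(q)$.

The radical ideal $\fp$ contains the equation $\chi_k\in A[v'_k]$ of the projection of $V(\fp)$.
This equation is homogeneous, monic in $v_k'$, and of degree at most $D^w$. So $S/\fb_i$ is a
quotient of the free $A$-module $S/(\chi^{r+1})$, whose rank is at most $((r+1)D^w)^w$. The
relations are the products of its basis monomials with the generators of $\fb_i$. Division by
the $\chi_k^{r+1}$ does not raise degrees, so the presentation matrix has entries of degree
$\kappa^{O(n)}$.

By freeness, this matrix has its generic rank at $t'(q)$. Take a minor $u_i$ of that size with
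$u_i(q)\neq0$. It has degree $\kappa^{O(n^2)}$. By Cramer's rule, it kills the $A$-torsion of
$S/\fb_i$.

The image of $e^{r+1}\fp^i$ in $S/\fb_i$ vanishes at $P$, because it vanishes at $q$. It vanishes
at the other minimal primes of $\fp$, because there $e\in\fp$ locally. So this image is
$A$-torsion, and $u=e^{r+1}u_0\cdots u_r$ works.
\end{proof}

The point of the next lemma is that the exponent is linear in $j$. The $\fp$-adic filtration
would give a quadratic exponent, and hence a doubly exponential bound in the end.

\begin{lemma}\label{lem:linear}
For every $j\ge1$ there is an ideal $\fc\subset\fp^j$ such that $(eu)^{r+wj}$ kills
$\Tor_{w+1}(M/\fc M,L)$ for every $L$.
\end{lemma}

\begin{proof}
For a monomial $\tau$ in the $y_i$, let $\|\tau\|$ be the sum of the indices of its factors.
Give a monomial of degree $s\le r$ the {\em weight} $s-r$. Give a monomial of degree $s\ge r$
with tail $\tau$ the weight $\|\tau\|$. The tail consists of the factors with the largest
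indices, so:
\begin{itemize}
\item[(i)] multiplication by any $y_i$ increases the weight;
\item[(ii)] if $\alpha$ has degree $r$, then $\alpha\tau$ has weight at least $\|\tau\|$, and in
case of equality its head is $\alpha$.
\end{itemize}
For $l\ge-r$, let $\Phi^l\subset S$ be generated by the monomials of weight at least $l$. Thus
$\Phi^{-r}=S$. By (i), $Q_l=\Phi^lM/\Phi^{l+1}M$ is a $B$-module, and it is generated by the
monomials of weight $l$. Let $\varphi_l:F_l\to Q_l$ be the natural map from the free $B$-module
on the standard monomials of weight $l$.

\smallskip
{\em The cokernel of $\varphi_l$ is killed by $u$.} For $l\le0$ this is \eqref{eq:rel}. For
$l>0$, take a monomial $\beta\tau$ with head $\beta$ and $\|\tau\|=l$. By \eqref{eq:rel},
$u\beta\tau$ is congruent modulo $\tilde I+\fp^{r+1}\tau$ to a combination of products
$\alpha\tau$, with $\alpha$ standard of degree $r$. By (i) and (ii),
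$\fp^{r+1}\tau\subset\Phi^{l+1}$. By (ii), each $\alpha\tau$ either lies in $\Phi^{l+1}$ or is
standard of weight $l$.

\smallskip
{\em The kernel of $\varphi_l$ is killed by $e$.} Localize at $P$, where $u$ is a unit. Take
$s\ge r+l+1$, so that $\fp^s\subset\Phi^{l+1}$. The $\Phi^{l'}$ induce a finite filtration of
$M_P/\fp^sM_P$. Its $l'$-th factor is spanned over the field $B_P$ by the standard monomials of
weight $l'$ and degree less than $s$. By normal flatness, the length of $M_P/\fp^sM_P$ equals the
number of all standard monomials of degree less than $s$. So each of these spanning sets is a
basis. For $l'=l$, this says that $\varphi_l$ is injective at $P$. Thus
$\ker\varphi_l\subset PF_l$, which is killed by $e$.

\smallskip
Since $B$ has projective dimension $w$, the two statements show that $eu$ kills
$\Tor_{w+1}(Q_l,L)$. Take $\fc=\Phi^{wj}$. A monomial of weight at least $wj$ has at least $j$
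factors in its tail, so $\fc\subset\fp^j$. The module $M/\fc M$ is filtered by $r+wj$ of the
modules $Q_l$.
\end{proof}

\subsection{Membership and syzygies}

\begin{proposition}\label{prop:ind}
There are integers $1=E_0\le E_1\le\dots\le E_{n+1}$ with $E_{w+1}\le\kappa^{O(n^3)}E_w$ and
$(h\fz_w)^{E_w}\subset\fa_w$ for all $w$.
\end{proposition}

\begin{proof}
The case $w=0$ is trivial. Suppose that $E_0,\dots,E_w$ have been found, and put $E=E_w$. We first
prove the following. For each $q\in U$ on a stratum of codimension at most $w$, there is
$\Delta_q\in S$ such that
\begin{equation}\label{eq:Delta}
\Delta_q(q)\ne0,\qquad \deg\Delta_q\le\Psi=\kappa^{O(n^2)},\qquad
\Delta_q^{E'}\in\fa_{w+1},
\end{equation}
where $E'=\kappa^{O(n)}E$.

If $q\notin V(\tilde I)$, take a generator $\tilde f_j$ that does not vanish at $q$. If the stratum
of $q$ has codimension less than $w$, take $hg$, where $g\in\fz_w$ has degree at most $D$ and
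$g(q)\ne0$.

In the remaining case we use the notation of the previous subsection. Put $a=(ha_0)^E$. Then
$a\theta_k^E\in\fa_k$ for $k\le w$, by Lemma~\ref{lem:eq}(1) and induction. So
Lemma~\ref{lem:ann} applies to the sequence $\theta_1^E,\dots,\theta_w^E$.

Put $j=w^2D^w\nu E$. By Lemma~\ref{lem:eq}(3) and the pigeonhole principle,
$b^j\fp^j\subset(\theta^{\nu E})$. Let $\fc$ be the ideal of Lemma~\ref{lem:linear}. Then $b^j$
times the natural map $M\to M/(\theta^{\nu E})M$ factors through $M/\fc M$. Consequently
$b^j(eu)^{r+wj}$ carries $\Tor_{w+1}(M,L)$ into the kernel considered in Lemma~\ref{lem:ann}, and
$$a^{2w^3}\,b^j\,(eu)^{r+wj}\in\fa_{w+1}.$$
So $\Delta_q=ha_0beu$ satisfies \eqref{eq:Delta}.

Now let $\fd$ be the ideal generated by all the $\Delta_q$. At most $s=(\Psi+1)^{n+1}$ of them
suffice to generate it, so $\fd^{sE'}\subset\fa_{w+1}$. By construction,
$h\fz_{w+1}\subset\sqrt{\fd}$. We may assume that $\Psi\ge3$. Koll\'ar's theorem
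\cite[Theorem~1.5]{Kollar}, applied to the homogenized generators, then gives
$(\sqrt\fd)^{\Psi^{n+2}}\subset\fd$. Take $E_{w+1}=\Psi^{n+2}sE'$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $g\in I$ can be written as $g=\sum a_jf_j$ with
$$\deg(a_jf_j)\le\deg g+\kappa^{Cn^4}.$$
\end{theorem}

\begin{proof}
Let $T\subset M$ be the submodule of elements killed by a power of $h$. Let $T_c\subset T$ consist of
the elements whose support has codimension at least $c$. Then $T_1=T$ and $T_{n+2}=0$.

Let $\fq$ be a prime of height $c$ that contains $h$. The minimal primes of $\fz_c$ have height at
least $c$ and do not contain $h$, so $\fz_c\not\subset\fq$. By Proposition~\ref{prop:ind}, $h^{E_c}$
kills $\Tor_c(M,L)$ for every $S_\fq$-module $L$. In particular, it kills
$$\Tor_c\big(M,H^c_\fq(S_\fq)\big)\simeq H^0_\fq(M_\fq)\supset(T_c)_\fq .$$
This holds for all such $\fq$, so $h^{E_c}T_c\subset T_{c+1}$. Hence $h^{E}T=0$ for
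$E=E_1+\dots+E_{n+1}=\kappa^{O(n^4)}$.

If $g\in I$, then the class of its homogenization $\tilde g$ lies in $T$. So
$h^E\tilde g\in\tilde I$. Write this as a homogeneous combination of the $\tilde f_j$ and set $h=1$.
\end{proof}

For $s\in R^N$ write $f\cdot s=\sum f_js_j$, and let $\Syz=\{s: f\cdot s=0\}$.

\begin{theorem}\label{thm:syz}
The module $\Syz$ is generated by vectors of degree $\kappa^{O(n^4)}$.
\end{theorem}

\begin{proof}
Fix $p\in\bC^n$ and put $k=\rho+3$. We first show that
\begin{equation}\label{eq:syzAR}
\Syz\cap\,\fm^kR^N\subset\fm\Syz .
\end{equation}
Write an element of the left side as $s=\partial\eta$, where $\eta\in K_1(z;R^N)$ has entries in
$\fm^{k-1}$. Filter $I$ by the ideals $I\cap\fm^i$. The associated graded module is $J_p$, which has
regularity at most $\rho+1$. The image $f\cdot\eta\in K_1(z;I)$ is a cycle in $F^k$, so it is a boundary
by Lemma~\ref{lem:koszul}. After changing $\eta$ by a boundary, we may therefore assume that
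$\eta\in K_1(z;\Syz)$. Then $s=\partial\eta\in\fm\Syz$.

Next consider $I'=\fm^kI$, with the generators $z^\alpha f_j$, $|\alpha|=k$. This ideal agrees with $I$
away from $p$. By \eqref{eq:AR}, its ideal of lowest forms at $p$ agrees with $J_p$ in degrees greater
than $k+\rho$. So $I'$ has local regularity at most $k+\rho$. Making $p$ a stratum shows that its
stratification degree is at most $D+1$.

Let $s\in\Syz$, and let $s_1$ be its Taylor polynomial at $p$ of degree less than $k$. Then
$f\cdot s_1\in I'$. By Theorem~\ref{thm:main} for $I'$, we have $f\cdot s_1=f\cdot s_2$ for some
$s_2\in\fm^kR^N$ of degree at most $\sigma=\kappa^{O(n^4)}$. The bound $\sigma$ does not depend on $p$ or
$s$, and we may take $\sigma\ge k$. The syzygy $s_1-s_2$ is congruent to $s$ modulo $\fm\Syz$, by
\eqref{eq:syzAR}. So the syzygies of degree at most $\sigma$ generate $\Syz/\fm_p\Syz$ for every $p$.
Nakayama's lemma finishes the proof.
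\end{proof}

\section{Witness points and components}

\subsection{Visible components and primary ideals}

A component is {\em visible at order $d$} if it is the closure of the projection of an irreducible
component of $X^{(d)}$. Every component is visible at some order \cite[Theorem~3.8]{Leykin}. For
$Y\in\VAss(I)$, let $Y^\circ\subset Y$ be the dense open set on which the rank of $A^{(d)}$ is largest.
Put
$$Q_Y=\{g\in R:\ \lambda(g)=0\text{ for all } y\in Y^\circ,\ \lambda\in D_y^{(d)}[I]\}.$$
The dual spaces form a vector bundle over $Y^\circ$. So for a given $g$, it is enough to test one
general point $y$.

\begin{theorem}\label{thm:visible}
Let $d\ge\rho$.
\begin{enumerate}
\item $I=\bigcap_{Y\in\VAss(I)}Q_Y$ is an irredundant primary decomposition.
\item Every $Y\in\VAss(I)$ is visible at order $d$. It is also an irreducible component of
$\{p:\rank A^{(d)}(p)\le i\}$ for some $i$.
\end{enumerate}
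\end{theorem}

\begin{proof}
Let $g\notin I$, let $P$ be a minimal prime of $I:g$, and let $Y=V(P)$. Then $Y\in\VAss(I)$. We claim
that $g\notin I+\fm_y^{\rho+1}$ for general $y\in Y$.

Choose linear forms $t$ that are local coordinates at general points of $Y$. Let $\bar R$ be the local
ring at $y$ of $R/(I,\,t-t(y))$. By generic freeness, $R/(I,g)$ is flat over $\bC[t]$ at $y$. So the
ideal $g\bar R$ is the localization of $R/((I:g),\,t-t(y))$, which is nonzero and has finite length.
The initial form of $g$ in $\gr\bar R$ is therefore a nonzero element of its zeroth local cohomology.
By Proposition~\ref{prop:nf}, the forms $t-t(y)$ are a regular sequence on $G_y$. So $\gr\bar R$ is the
quotient of $G_y$ by them, and has regularity at most $\rho$. Hence the initial form of $g$ has degree
at most $\rho$, which proves the claim.

The claim gives $I=\bigcap Q_Y$. Clearly $P^{d+1}\subset Q_Y\subset P$. An element outside $P$ is
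invertible modulo $\fm_y^{d+1}$ for general $y$, so $Q_Y$ is $P$-primary. This proves (1).

For (2), choose $g$ with $I:g=P$. The function $(p,\lambda)\mapsto\lambda(g)$ on $X^{(d)}$ vanishes for
$p\notin Y$. By the claim, it is not identically zero on the fiber over a general point of $Y$. So some
irreducible component of $X^{(d)}$ lies over $Y$ and dominates it.

Finally, suppose that $A^{(d)}$ had the same generic rank on a larger irreducible variety $Y'\supsetneq Y$.
Then every functional at a general $y\in Y$ would be a limit of functionals at points of $Y'\setminus Y$.
It would kill $g$, contrary to the claim.
\end{proof}

Thus one general {\em witness point} on each component, with its dual space of order $\rho$, decides
with probability one whether a polynomial of any degree lies in $I$. The order $\deg g$ used in
\cite[Theorem~4.6]{Leykin} requires homogeneity, as noted in \cite{KL}. Descriptions of $I$ by
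differential operators along its components are developed in \cite{CS,CHL}.

\subsection{False components}

Not every irreducible component of $X^{(d)}$ projects to a component of $I$. To recognize those that do,
consider the truncated Koszul complex
$$
\textstyle\bigwedge^{c+1}\bC^n\otimes\dfrac{R}{I+\fm^{d}}\ \longrightarrow\
\bigwedge^{c}\bC^n\otimes\dfrac{R}{I+\fm^{d+1}}\ \longrightarrow\
\bigwedge^{c-1}\bC^n\otimes\dfrac{R}{I+\fm^{d+2}} .
$$
Let $\beta_c^{(d)}(p)$ be the dimension of its middle homology. The transposed complex is the de Rham
complex with coefficients in the dual spaces of orders $d+1$, $d$ and $d-1$. So $\beta_c^{(d)}(p)$ is
computed from deflation matrices at the single point $p$.

\begin{theorem}\label{thm:test}
Let $d\ge\rho$, let $Y\subset X$ be irreducible of codimension $c$ in $\bC^n$, and let $y\in Y$ be general.
Then $Y\in\VAss(I)$ if and only if $\beta^{(d)}_c(y)>0$.
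\end{theorem}

\begin{proof}
Give $R/I$ the $\fm$-adic filtration. The displayed complex is part of $K(z;R/I)/F^{c+d+1}$. By
Lemma~\ref{lem:koszul}, $F^{c+d+1}$ has no homology in degrees $c$ and $c-1$. So
$\beta_c^{(d)}(p)=\dim\Tor_c^R(R/I,\bC_p)$ for every $p$. This number is positive exactly on the closed set
where $R/I$ has projective dimension at least $c$. By the Auslander--Buchsbaum formula, this set contains $Y$
if and only if $R/I$ has depth zero at the generic point of $Y$. (This last step is the criterion of
\cite{EHV}.)
\end{proof}

The order $\rho+1$ cannot be lowered. The ideal $(x_1^2,x_1x_2^\rho)$ has local regularity $\rho$ and an
embedded point at the origin. Its dual spaces there agree up to order $\rho$ with those of $(x_1^2)$.

\section{Algorithm for primary decomposition}

It remains to recognize that the order $\rho$ has been reached. For $k\ge1$, let $Z_k\subset R^N$ be the
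submodule generated by the syzygies of degree at most $k$. These are found by solving one linear system. For
$p\in X$ put
$$V_e=\{s\in R^N: f\cdot s\in\fm^e\},$$
and let $J'$ be the ideal generated by the degree $k$ part of $J_p$.

\begin{definition}
The condition $\Stop(k)$ holds if at every $p\in X$:
\begin{enumerate}
\item $\reg J'\le k$;
\item $V_{k+1}=Z_k+\fm V_k$ and $V_{k+2}=Z_k+\fm V_{k+1}$.
\end{enumerate}
\end{definition}

All the modules in (2) contain $\fm^{k+2}R^N$. So, given $Z_k$, these are conditions on Taylor coefficients of
order at most $k+1$.

\begin{proposition}\label{prop:stop}
If $\Stop(k)$ holds, then $\rho\le k-1$. It holds for some $k\le\kappa^{O(n^4)}$.
\end{proposition}

\begin{proof}
Assume $\Stop(k)$ and localize at $p$. Put $I_k=I\cap\fm^k$. Condition (2) gives $I\cap\fm^{k+1}=\fm I_k$ and
$I\cap\fm^{k+2}=\fm^2I_k$. By the first equality, $I_k$ is generated by elements $g_i$ whose initial forms are a
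basis of $J'_k$. By (1), the syzygies of these forms are generated by linear ones. If $(\ell_i)$ is a linear
syzygy, then $\sum\ell_ig_i\in I\cap\fm^{k+2}=\fm^2I_k$. So $(\ell_i)$ is the initial form of a syzygy of the $g_i$.

Thus all syzygies of the initial forms lift. It follows that $\fm^eI_k\cap\fm^{k+e+1}=\fm^{e+1}I_k$, and by
induction $I\cap\fm^{k+e}=\fm^eI_k$ for all $e$. So $J_p$ agrees with $J'$ from degree $k$ on, and
$\reg J_p\le k$.

Conversely, suppose that $k\ge\rho+1$ and $Z_k=\Syz$. Then $J'$ is a truncation of the $k$-regular ideal $J_p$,
so (1) holds. Condition (2) follows from \eqref{eq:AR}. Now apply Theorem~\ref{thm:syz}.
\end{proof}

\begin{algorithm}\label{alg:NPD} $\mathcal N=\NPD(I)$
\begin{algorithmic}
\REQUIRE generators $f_1,\dots,f_N$ of $I$.
\ENSURE $\mathcal N=\VAss(I)$, and an order $d\ge\rho$ that describes the primary components as in
Theorem~\ref{thm:visible}.
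\smallskip\hrule\smallskip
\STATE Find the least $k$ such that $\Stop(k)$ holds; put $d=k-1$ and $\mathcal N=\emptyset$;
\FORALL{irreducible components $Y$ of the sets $\{p:\rank A^{(d)}(p)\le i\}$, $i<\binom{n+d}{n}$}
\STATE Take a generic point $y$ of $Y$;
\IF{$\beta^{(d)}_{\codim Y}(y)>0$}
\STATE $\mathcal N=\mathcal N\cup\{Y\}$;
\ENDIF
\ENDFOR
\smallskip\hrule\smallskip
\end{algorithmic}
\end{algorithm}

Correctness follows from Proposition~\ref{prop:stop} and Theorems~\ref{thm:visible} and~\ref{thm:test}. The
candidates $Y$ may also be taken from an irreducible decomposition of $X^{(d)}$, as in \cite{Leykin}. We measure
the cost in exact arithmetic, listing components up to conjugation over $\mathbb Q$.

\begin{theorem}\label{thm:cost}
Let the $f_j\in\bZ[x]$ have coefficients of bit size at most $\tau$. Then Algorithm~\ref{alg:NPD} can be carried out
in
$$(N\tau)^{O(1)}\,\kappa^{n^{O(1)}}$$
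bit operations. If a number $d\ge\rho$ is supplied, then the first step can be omitted and $\kappa$ can be replaced
by $d+\delta+2$.
\end{theorem}

\begin{proof}
We use three known results.
\begin{itemize}
\item The rank of a matrix is determined by which coefficients vanish in a characteristic polynomial of polynomial
size \cite{Mulmuley}. So a rank locus of a polynomial matrix is the zero set of polynomially many polynomials of
polynomial degree. They can be computed by interpolation.
\item Let $s$ polynomials of degree at most $e\ge2$ in $m$ variables be given. The irreducible components of their
zero set, with generic points, can be computed in time polynomial in $s$, in the bit size, and in $e^{m^{O(1)}}$
\cite{Chistov}.
\item A sentence over $\bC$ in such polynomials, with a bounded number of quantifier alternations, can be decided in
time polynomial in its length and in $(se)^{m^{O(1)}}$ \cite{CG}.
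\end{itemize}
By \cite[Theorem~1.10]{BS}, $\reg J'\le k$ if and only if there are linear forms $\ell_1,\dots,\ell_n$ with two
properties. Each $\ell_i$ is injective on $\bC[z]/(J',\ell_1,\dots,\ell_{i-1})$ in degree $k$, and
$\bC[z]/(J',\ell_1,\dots,\ell_n)$ is zero in degree $k$.

This condition, condition (2) of $\Stop(k)$, and the numbers $\beta_c^{(d)}$ are all expressed through dimensions of
sums of images of kernels. Since $\dim A'(\ker A)=\rank\binom{A}{A'}-\rank A$, they are expressed through the ranks of
$O(n)$ explicit matrices. These matrices have size $N^{O(1)}(k+\delta+2)^{O(n)}$. Their entries are polynomials of
degree at most $k+\delta$ in $p$ and in the $n^2$ coefficients of the $\ell_i$.

So $\Stop(k)$ is a $\forall\exists$ sentence in $n+n^2$ variables. It can be decided in time
$(N\tau)^{O(1)}(k+\delta+2)^{n^{O(1)}}$. The loop takes the same time, by the first two results. Finally,
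$k\le\kappa^{O(n^4)}$ by Proposition~\ref{prop:stop}.
\end{proof}

\begin{example}
The ideals $(x_1^2,x_1x_2x_3)$ and $(x_1^2,x_1x_2^2x_3,x_1x_2x_3^2)$ are compared in \cite[\S3.2]{Leykin}, where the
origin appears as a candidate for both. They are homogeneous, and their quotient rings have regularities $2$ and $3$.
Their Betti numbers at the origin are $(1,2,1,0)$ and $(1,3,3,1)$. So $\beta_3^{(3)}(0)$ is $0$ for the first and $1$
for the second. The origin is a false component of the first ideal and a true component of the second.
\end{example}

\begin{example}\label{ex:sep}
By \cite{Koh}, there are $O(k)$ quadrics $q_i$ in $O(k)$ variables $x$ whose module of syzygies has a minimal
generator of degree at least $2^{2^k}$. Add variables $u$ and $w_i$, and put
$$P=(w_i-uq_i(x))_i,\qquad I=\fm_0P .$$
This is a smooth variety with one embedded point. A polynomial automorphism takes $I$ to $\fm_0\cdot(w)$, so $\rho=1$.
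By Example~\ref{ex:isolated}, $\kappa$ is singly exponential in $k$, and hence so are all our bounds.

On the other hand, $I$ is homogeneous when $x$ and $u$ have weight $1$ and the $w_i$ have weight $3$. The top degree form
of a weighted homogeneous polynomial is its part of lowest degree in $w$. Consider the ideal of top degree forms of $I$,
reduced modulo $u$. Substituting $w_i=uq_i$ shows that it is zero in $w$-degree $0$, and that its elements $\sum a_iw_i$
of $w$-degree $1$ satisfy $\sum a_iq_i=0$. Conversely, every syzygy of positive degree occurs, because then
$\sum a_iw_i=\sum a_i(w_i-uq_i)\in I$.

So every Gr\"obner basis of $I$ for a degree compatible order has an element of doubly exponential degree. The ideal of
the projective closure of $X$ has doubly exponential regularity.
\end{example}

\section{Discussion and conclusion}

Theorem~\ref{thm:main} restricts the possible sources of doubly exponential behavior. Consider a family of ideals of
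bounded degree that needs doubly exponential membership certificates or syzygies. Then either some tangent cone of the
affine scheme has doubly exponential regularity, or every equisingular stratification has doubly exponential degree. For
isolated singularities only the first can happen. Together with Example~\ref{ex:sep}, Theorem~\ref{thm:cost} also gives
a precise sense in which deflation can do much better than methods that homogenize.

The worst case is still doubly exponential, as it must be, since $\rho$ may be that large. The theorem does not replace
the known bounds for complete intersections, which need no hypothesis on singularities. We have not tried to optimize the
exponent $n^4$. The algorithm has not been implemented, and we do not analyze the precision that a floating point version
would need.

The main question left open is whether $D$ can be removed from Theorem~\ref{thm:main}. It enters only through the
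equations of Lemma~\ref{lem:eq}, and it is not needed to compute the components once $\rho$ is known. A positive answer
would show that the cost of ideal membership and primary decomposition is governed by the single worst point of $X$.

\begin{thebibliography}{99}

\bibitem{AHS} I.~Aberbach, A.~Hosry, and J.~Striuli.
Uniform Artin--Rees bounds for syzygies. {\em Adv. Math.}, 285:478--496, 2015.

\bibitem{BM} D.~Bayer and D.~Mumford.
What can be computed in algebraic geometry? In {\em Computational algebraic geometry and commutative algebra},
pages 1--48. Cambridge Univ. Press, 1993.

\bibitem{BS} D.~Bayer and M.~Stillman.
A criterion for detecting $m$-regularity. {\em Invent. Math.}, 87:1--11, 1987.

\bibitem{Bennett} B.~M. Bennett.
On the characteristic functions of a local ring. {\em Ann. of Math.}, 91:25--87, 1970.

\bibitem{BY} C.~Berenstein and A.~Yger.
Bounds for the degrees in the division problem. {\em Michigan Math. J.}, 37:25--43, 1990.

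\bibitem{Brownawell} W.~D. Brownawell.
Bounds for the degrees in the Nullstellensatz. {\em Ann. of Math.}, 126:577--591, 1987.

\bibitem{CHL} J.~Chen, M.~H\"ark\"onen, and A.~Leykin.
Local dual spaces and primary decomposition. arXiv:2401.00597.

\bibitem{Chistov} A.~L. Chistov.
Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential
time. {\em J. Soviet Math.}, 34:1838--1882, 1986.

\bibitem{CG} A.~L. Chistov and D.~Yu. Grigoriev.
Complexity of quantifier elimination in the theory of algebraically closed fields. In {\em Lecture Notes in Comput. Sci.}
176, pages 17--31. Springer, 1984.

\bibitem{CS} Y.~Cid-Ruiz and B.~Sturmfels.
Primary decomposition with differential operators. arXiv:2101.03643.

\bibitem{DFGS} A.~Dickenstein, N.~Fitchas, M.~Giusti, and C.~Sessa.
The membership problem for unmixed polynomial ideals is solvable in single exponential time.
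{\em Discrete Appl. Math.}, 33:73--94, 1991.

\bibitem{EHV} D.~Eisenbud, C.~Huneke, and W.~Vasconcelos.
Direct methods for primary decomposition. {\em Invent. Math.}, 110:207--235, 1992.

\bibitem{EK} S.~Eliahou and M.~Kervaire.
Minimal resolutions of some monomial ideals. {\em J. Algebra}, 129:1--25, 1990.

\bibitem{GOS} A.~Garg, R.~Oliveira, and N.~Saxena.
Primes via zeros: interactive proofs for testing primality of natural classes of ideals. arXiv:2503.20071.

\bibitem{Heintz} J.~Heintz.
Definability and fast quantifier elimination in algebraically closed fields. {\em Theoret. Comput. Sci.},
24:239--277, 1983.

\bibitem{HT} M.~Helmer and E.~Tsigaridas.
Segre-driven radicality testing. arXiv:2110.01913.

\bibitem{Hermann} G.~Hermann.
Die Frage der endlich vielen Schritte in der Theorie der Polynomideale. {\em Math. Ann.}, 95:736--788, 1926.

\bibitem{Hironaka} H.~Hironaka.
Resolution of singularities of an algebraic variety over a field of characteristic zero, I. {\em Ann. of Math.},
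79:109--203, 1964.

\bibitem{Koh} J.~Koh.
Ideals generated by quadrics exhibiting double exponential degrees. {\em J. Algebra}, 200:225--245, 1998.

\bibitem{Kollar} J.~Koll\'ar.
Sharp effective Nullstellensatz. {\em J. Amer. Math. Soc.}, 1:963--975, 1988.

\bibitem{KL} R.~Krone and A.~Leykin.
Numerical algorithms for detecting embedded components. {\em J. Symbolic Comput.}, 82:1--18, 2017.

\bibitem{Leykin} A.~Leykin.
Numerical primary decomposition. In {\em Proceedings of ISSAC 2008}, pages 165--172. ACM, 2008.

\bibitem{MM} E.~Mayr and A.~Meyer.
The complexity of the word problems for commutative semigroups and polynomial ideals. {\em Adv. Math.},
46:305--329, 1982.

\bibitem{MR} E.~Mayr and S.~Ritscher.
Dimension-dependent bounds for Gr\"obner bases of polynomial ideals. {\em J. Symbolic Comput.}, 49:78--94, 2013.

\bibitem{Mulmuley} K.~Mulmuley.
A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. {\em Combinatorica},
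7:101--104, 1987.

\bibitem{Serre} J.-P. Serre.
{\em Local algebra}. Springer, 2000.

\end{thebibliography}

\end{document}
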